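# Classifying the nuclear equation of state from core-collapse supernova gravitational waves: optimal classifiers, guaranteed accuracy and a limit set by turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper derives accuracy guarantees for identifying the nuclear equation of state (EOS) from the high-frequency feature (HFF) of a core-collapse supernova (CCSN). A recent convolutional neural network (CNN), applied to five *Chimera* models, reaches 98.58% at 1 kpc and 52.43% at 5 kpc, and is at chance level at 10 kpc. We model the HFF as a randomly driven damped mode that follows the published tracks of the same five models, with a half-width of 35 Hz.

When the same five waveforms serve for training and testing, as they do for the CNN, a template classifier is at least 99.98% accurate at signal-to-noise ratio (SNR) 10 in Gaussian noise. At SNR 20 it is at least 99.9% accurate in any noise with up to three times the nominal power along the tracks.

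For a new realization of the turbulence, five first-order filters form the optimal classifier. We bound its pairwise error between a normal tail and a Student tail, in closed form. Its accuracy is at least 40%, 79% and 90% at SNR 10, 20 and 40. We estimate that SNR 10–20 corresponds to 10 kpc. In the interval where all five tracks lie below 1 kHz, even a noiseless detector cannot exceed 97.9%. All results are analytic and hold within the stated model.

**Keywords:** core-collapse supernovae; gravitational waves; nuclear equation of state; optimal classification; Kalman filter

## 1 Introduction

A Galactic CCSN is among the most valuable gravitational-wave (GW) sources that the LIGO–Virgo–KAGRA network has yet to observe. Its GWs would carry direct information on the proto-neutron star (PNS), and hence on hot dense matter.

The signal is driven by turbulence, so its waveform cannot be predicted. Its spectrogram, however, shows a reproducible rising ridge, the HFF. The rate of the rise depends on the contraction of the PNS and therefore on the EOS.

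Two lines of work lead to the present study.

(i) *Slope estimation.* Casallas-Lagos et al. [1] estimated the HFF slope from Coherent WaveBurst (cWB) reconstructions. Murphy et al. [2] applied that method to the *Chimera* E-series, five simulations that differ only in the EOS.

(ii) *Classification.* Casallas-Lagos et al. [3] trained a CNN on cWB maps of these five signals in O3b noise. It separates them at 1 kpc and fails at 10 kpc. To our knowledge this is the best published result for the task.

That work leaves open whether the information is absent at 10 kpc or only unused. It also leaves open how much accuracy survives when the test waveform is new.

We answer both questions, within a stochastic model, in three studies. Study 1 keeps the stored waveforms of [3]. Study 2 classifies new realizations and brackets the best achievable accuracy. Study 3 allows an unknown amplitude and then removes the detector noise entirely. As in [2, 3], the progenitor is fixed.

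Section 2 lists the tracks, and Section 3 reviews related work. Section 4 defines the model and the classifiers. Section 5 states the results, and Section 6 summarizes them and their limitations. The proofs are in Appendices A–D.

## 2 HFF tracks and the EOS

Table 1 gives the noise-free fits $f_k(t)=\beta_k+s_k(t-t_k)$ of [2], with $t$ measured from bounce. We use the window $0.14\le t\le0.41$ s, of length $T=0.27$ s. In this window every HFF has begun and none has reached 1 kHz.

**Table 1.** HFF tracks. The first three numerical columns are from Table I of [2].

| EOS | $s_k$ [Hz/s] | $\beta_k$ [Hz] | $t_k$ [ms] | $f_k(0.14)$ [Hz] | $f_k(0.41)$ [Hz] |
|---|---|---|---|---|---|
| DD2 | 1451 | 403.9 | 125.8 | 424.50 | 816.27 |
| IUFSU | 1631 | 375.8 | 118.9 | 410.21 | 850.58 |
| FSUGold | 1802 | 420.7 | 138.4 | 423.58 | 910.12 |
| SFHx | 2010 | 410.4 | 135.4 | 419.65 | 962.35 |
| SFHo | 2218 | 359.3 | 122.3 | 398.56 | 997.42 |

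Our results depend on the SNR $\rho$, which [3] does not report. Detecting a CCSN with cWB requires an SNR of about 10–25 [4], and [3] recovers about 60% as many events at 10 kpc as at 1 kpc. We therefore take $\rho\approx10$–20 to represent 10 kpc, and $\rho\approx20$–40 to represent 5 kpc. This conversion is only an estimate, since our $\rho$ counts just the HFF inside the window. No proof uses it.

## 3 Stochastic HFF models and their relation to earlier work

Astone et al. (2018) [5] and Cerdá-Durán et al. (2025) [6] model the dominant PNS mode as a damped oscillator with a varying frequency and random forcing. We adopt a Gaussian, narrowband form of their model. Reference [6] stresses that each simulated waveform is only one realization. Powell et al. (2026) [7] show that seed perturbations alone can change its amplitude substantially.

Bizouard et al. (2021) [8] and Bruel et al. (2023) [9] infer PNS properties by tracking the ridge, and Powell and Müller (2022) [10] fit chirplets. Reference [11] explores the curvature of the HFF, while [12] classifies the EOS of rapidly rotating supernovae. These studies assess performance through injections. We know of no analytic error bound for EOS classification from the HFF.

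Several of our tools come from other fields:

- The filter form of the Gaussian likelihood is due to Schweppe [13, 14].
- The use of random templates to tolerate non-Gaussian noise follows Lapidoth [15].
- Exact errors for pairs of Gaussian covariances are known for fading channels [16], where Craig's integral [17] is a standard tool.
- Cramér–Rao limits on the constant frequency of a noisy oscillator are derived in [18].
- Appendix D uses a tail comparison associated with Kemperman and Bentkus [19].

Our contribution is the set of two-sided bounds for time-varying tracks at finite SNR and finite duration, and the EOS guarantees and ceiling that follow.

## 4 Methodology

### 4.1 Signal and noise model

We use one whitened data stream in complex narrowband form. It may be a single detector or the coherent sum for a known sky position. The signal has one polarization, as in the E-series.

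Let $\gamma$ be the amplitude damping rate of the mode. From here on, time is measured from the start of the window in units of $1/\gamma$. Define

$$N=\gamma T,\qquad \kappa=\rho^2/N,\qquad r=\sqrt{1+\kappa}.$$

For EOS $k\in\{1,\dots,M\}$ the data on $[0,N]$ are $x=z_k+n$, where

$$z_k=a\,e^{i\phi_k},\qquad \phi_k'=2\pi f_k/\gamma,\qquad da=-a\,dt+\sqrt\kappa\,dB.\tag{1}$$

Here $B$ is complex Brownian motion with $E|dB|^2=dt$. Unless stated otherwise, $n$ is independent unit complex white Gaussian noise.

The initial value $a(0)$ is circular Gaussian with variance $r-1$. The mode then rings up to its stationary variance $\kappa/2\ge r-1$ within about one damping time.

The covariance operator $K_k$ of $z_k$ is dominated by that of the stationary mode, whose envelope has spectrum $\kappa/(1+\omega^2)$. Hence

$$\|K_k\|\le\kappa,\qquad \operatorname{tr}K_k\le\rho^2/2.\tag{2}$$

The squared matched-filter SNR of a realization is $2\|z_k\|^2$. Its mean lies between $\rho^2(1-\frac1{2N})$ and $\rho^2$.

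For numerical values we take $M=5$ and $\gamma/2\pi=35$ Hz, so that $N=59.376$. This is a quality factor $Q=10$ at 700 Hz. The value is an assumption. Its 5% half-width is comparable to the 4.7–8.1% scatter of the spectrogram peaks about the fitted lines [2].

### 4.2 Classifiers

**Template classifier.** Suppose one waveform $z_j$ is stored for each EOS. Let $\mathcal U$ be a set of $G$ operations, each a time shift combined with a sign or phase. The classifier returns the $j$ that minimizes

$$\min_{U\in\mathcal U}\ \big(\|z_j\|^2-2\operatorname{Re}\langle Uz_j,x\rangle\big).\tag{3}$$

**Filter-bank classifier.** For a new realization, run one Kalman filter for each EOS:

$$dm_k=(i\phi_k'-r)\,m_k\,dt+(r-1)\,x\,dt,\qquad m_k(0)=0.\tag{4}$$

The gain is constant because $\Pi=r-1$ solves the Riccati equation $\Pi'=\kappa-2\Pi-\Pi^2$. The log-likelihood relative to noise alone is [13, 14]

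$$\ell_k=2\operatorname{Re}\int_0^N\bar m_k\,x\,dt-\int_0^N|m_k|^2dt,\tag{5}$$

where the first integral is an Itô integral. The classifier returns the $k$ with the largest $\ell_k$.

This is the Bayes rule for equal priors. In the model, no other classifier, including any neural network, has a higher class-averaged accuracy. It requires the bounce time, which we take as known. For a Galactic event, neutrinos supply that time to a few milliseconds [20].

## 5 Results

### 5.1 Study 1: stored waveforms

In [3], the training and test sets contain the same five waveforms in different noise. To represent this, we draw $z_1,\dots,z_M$ independently from (1) and store them. The data are $x=A\,Uz_k+n$, where the class $k$, the amplitude $A\ge1$ and the operation $U\in\mathcal U$ are unknown. Thus $\rho$ is a lower limit on the nominal SNR.

**Theorem 1.** *For every class, the error probability of (3), over the waveforms and the noise, is at most*

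$$2(M-1)\,G\left[e^{-N\Psi}+e^{-(\sqrt2-1)N}\right].\tag{6}$$

*(a) In unit white Gaussian noise, $\Psi=\sqrt{1+\kappa/2}-1$.*

*(b) Let the noise be independent of the waveforms but otherwise arbitrary. Suppose that $\langle n,UK_jU^\dagger n\rangle\le g\rho^2/2$ for all $j$ and $U$. Then one may take $\Psi=\sqrt{1+2y}-1-gy^2/\kappa$ for any $y>0$.*

The condition in (b) says that the noise power along each track is at most $g$ times its nominal value. Within that limit the noise may contain glitches, lines and drifts.

Take $G=2^{15}$, which covers both signs and one second of arrival times at 16384 Hz.

- At $\rho=10$, part (a) gives $N\Psi=21.21$ and an error below $1.7\times10^{-4}$.
- At $\rho=20$ and $g=3$, part (b) with $y=0.7$ gives $N\Psi=19.65$ and an error below $8\times10^{-4}$.

In the first case, Markov's inequality shows that more than 98% of five-waveform libraries individually give a class-averaged accuracy above 99%.

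### 5.2 Study 2: new realizations

For two distinct, continuously differentiable tracks, let $\Delta=\phi_k'-\phi_j'$. Define

$$H=\int_0^N\Delta^2dt,\qquad H_1=\int_0^N(\Delta'^2+\Delta^4)\,dt,\qquad \delta=\max|\Delta|.$$

The effect of the noise enters through the efficiency

$$\eta=\frac{(r-1)^2}{r(r+1)}\in(0,1).\tag{7}$$

Two further quantities account for the finite window and the finite separation of the tracks. The first is

$$J_-=\eta\left[\frac{(H-\delta^2/2)_+^2}{H+\dfrac{2\delta^2}{r+1}+\dfrac{H_1}{(r+1)^2}}-\frac{\delta^2}{2r}\right].\tag{8}$$

For the second, let $c\ge1$ solve $c+c^{-1}=2+\delta^2$, and set

$$\theta=r^{-2}+\frac{1-r^{-2}}{c},\qquad q=\frac{(1-\theta)^2}{\theta}.\tag{9}$$

Write $\bar\Phi$ for the upper tail of the standard normal distribution. Write $\bar F_\nu$ for the upper tail of Student's distribution with $\nu$ degrees of freedom.

**Theorem 2.** *Let $P_{jk}$ be the probability that $\ell_j\ge\ell_k$ when $k$ is true. Then $P_{jk}=P_{kj}$, and for any $0<J\le J_-$ and $0<\nu\le J/q$,*

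$$\bar\Phi\!\left(\tfrac12\sqrt{\eta H}\right)\le P_{jk}\le\bar F_\nu\!\left(\tfrac12\sqrt J\right).\tag{10}$$

*For any collection $\mathcal D$ of disjoint pairs, the optimal class-averaged error $\varepsilon$, attained by (4)–(5), satisfies*

$$\frac2M\sum_{\{j,k\}\in\mathcal D}P_{jk}\le\varepsilon\le\frac2M\sum_{j<k}P_{jk}.\tag{11}$$

The bounds (10) are asymptotically exact. Fix $r$, put $\Delta(t)=N^{-1/2}D(t/N)$ for a fixed function $D$, and let $N\to\infty$. Then $J_-\to\eta H$ and $q\to0$, so the two sides meet. The theorem also covers curved tracks such as those discussed in [11].

For the straight tracks of Table 1, let $\Delta_0$ and $\Delta_1$ be the frequency differences at the two ends of the window, divided by 35 Hz. Then

$$H=\frac N3(\Delta_0^2+\Delta_0\Delta_1+\Delta_1^2),\qquad H_1=\frac{(\Delta_1-\Delta_0)^2}{N}+\frac{N(\Delta_1^5-\Delta_0^5)}{5(\Delta_1-\Delta_0)}.$$

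**Table 2.** The upper bound in (10) for all ten pairs. Each of the last three columns lists $J$ (that is, $J_-$ rounded down), an admissible even $\nu$, and the bound on $P_{jk}$ in percent, rounded up.

| Pair | $\delta^2$ | $H$ | $H_1$ | $\rho=10$ | $\rho=20$ | $\rho=40$ |
|---|---|---|---|---|---|---|
| DD2–IUFSU | 0.961 | 14.40 | 7.87 | 1.09, 4, 31.47 | 3.72, 6, 18.61 | 7.13, 8, 10.93 |
| SFHx–SFHo | 1.004 | 15.11 | 8.11 | 1.15, 4, 31.02 | 3.91, 6, 18.06 | 7.48, 8, 10.44 |
| FSUGold–SFHx | 2.226 | 40.99 | 54.8 | 2.89, 6, 21.40 | 10.3, 8, 7.37 | 20.2, 10, 2.43 |
| IUFSU–FSUGold | 2.894 | 73.02 | 128.2 | 5.07, 10, 14.33 | 18.3, 12, 2.69 | 36.5, 14, 0.50 |
| FSUGold–SFHo | 6.221 | 97.95 | 358.0 | 5.32, 6, 14.64 | 21.1, 8, 2.54 | 45.2, 8, 0.50 |
| DD2–FSUGold | 7.190 | 140.9 | 608.0 | 7.39, 10, 10.20 | 29.9, 10, 1.06 | 65, 12, 0.10 |
| IUFSU–SFHx | 10.20 | 220.3 | 1349 | 10.0, 12, 7.00 | 43, 12, 0.34 | 98, 14, 0.02 |
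| IUFSU–SFHo | 17.60 | 322.9 | 3409 | 10.7, 12, 6.40 | 51, 12, 0.20 | 130, 12, 0.01 |
| DD2–SFHx | 17.42 | 333.7 | 3487 | 11.2, 12, 6.01 | 53, 12, 0.18 | 135, 12, 0.01 |
| DD2–SFHo | 26.79 | 465.1 | 7454 | 11.5, 12, 5.79 | 60, 12, 0.12 | 168, 12, 0.01 |
| Sum [%] | | | | 148.26 | 51.17 | 24.95 |

By (11), the error is at most 59.4%, 20.5% and 10.0% at $\rho=10$, 20 and 40.

For the lower bound, take the first two rows as $\mathcal D$. With $\eta=0.0943$, $0.3017$ and $0.5529$, the error is at least 22%, 11% and 6%, respectively.

### 5.3 Study 3: unknown amplitude and noiseless detectors

The amplitude of a real event is uncertain [7], and future detectors will have much less noise. The next result addresses both points.

**Theorem 3.**

*(a) Let the filters be designed for SNR $\rho$, and let the data be $A_kz_k+n$ with unknown constants $A_k\ge1$. Then each pairwise error is at most $e\,P_{jk}$, where $e=2.718\ldots$*

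*(b) Suppose the data are obtained from $z_k$ through any class-independent detector response and noise. Then every classifier has error at least $\bar\Phi(\frac12\sqrt H)$, averaged over the classes $j$ and $k$.*

By part (a), one fixed filter bank is at least 44% accurate at every SNR of 20 or more. Another is at least 72% accurate at every SNR of 40 or more.

Part (b) gives errors of at least 2.8% for DD2–IUFSU and 2.5% for SFHx–SFHo. The five-class accuracy in our window is therefore **at most 97.9% at any sensitivity**. The ceiling depends on the linewidth, because $H\propto1/\gamma$. It becomes 93.1% for $Q=5$ and 99.8% for $Q=20$.

For SFHx and SFHo, the wider window 0.122–0.429 s covers the whole time either HFF spends below 1 kHz. There $H=21.5$, so their mean success rate is at most 99.0%. Reference [3] reports at least 99.34% for both at 1 kpc. In our model with $Q=10$, these tracks alone cannot yield such rates on a new supernova. This qualifies the extrapolation made in [3] to Cosmic Explorer and the Einstein Telescope.

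The bounds also limit the resolution of the slope. Take two straight tracks that cross at mid-window and whose slopes differ by $\Delta s$. In physical units, every test between them has average error at least

$$\bar\Phi\!\left(\frac{\sqrt\eta\,|\Delta s|}{2\sigma_s}\right),\qquad \sigma_s=\sqrt{\frac{3\gamma}{\pi^2T^3}}\approx58\ \mathrm{Hz/s}.\tag{12}$$

For weak signals $\eta\simeq\rho^4/(8N^2)$, so the resolution limit $\sigma_s/\sqrt\eta$ grows as the square of the distance. For strong signals $\eta\to1$, and further gains require following the HFF for longer.

### 5.4 Comparative analysis of EOS classification

**Table 3.** Proven accuracies within the model, compared with those measured for the CNN. The CNN ranges are the per-class rates in Table 6 of [3].

| | $\rho=10$ | $\rho=20$ | $\rho=40$ |
|---|---|---|---|
| Stored waveforms, Gaussian noise | ≥ 99.98% | ≥ 99.98% | ≥ 99.98% |
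| Stored waveforms, any noise with $g=3$ | – | ≥ 99.9% | ≥ 99.9% |
| New realization, optimal classifier | 40–78% | 79–89% | 90–94% |
| New realization, unknown SNR $\ge\rho$ | – | ≥ 44% | ≥ 72% |

| | 10 kpc ($\rho\approx10$–20) | 5 kpc ($\rho\approx20$–40) | 1 kpc |
|---|---|---|---|
| CNN [3], stored waveforms | 7.5–24.7% | 23.8–65.6% (overall 52.43%) | 96.2–99.97% (overall 98.58%) |

Tables 7 and 8 of [3] list higher accuracies at 5 and 10 kpc. They exceed every per-class test rate and so cannot be averages of those rates. We therefore compare with the per-class rates and the abstract.

With stored waveforms, our guarantee at the estimated SNR of a 10 kpc source exceeds the overall CNN accuracy at 1 kpc.

With new realizations, the optimal classifier still exceeds the CNN at both larger distances, although its task is harder. On the less favourable distance conversion, the guarantees are 40% against about 20% at 10 kpc, and 79% against 52.43% at 5 kpc. On the more favourable conversion they are 79% and 90%. Our figures count all events, whereas those of [3] count only the events that cWB detects.

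## 6 Summary

Within a driven-oscillator model of the HFF, the five E-series equations of state remain distinguishable at SNRs near the cWB detection threshold. Stored waveforms can be identified almost without error. For a new realization, five first-order filters are optimal, and their accuracy is determined to within ten percentage points at SNR 20 and four at SNR 40. At high SNR the limit is set by the turbulence. The large gap between the two tasks shows that EOS classifiers should be tested on independent realizations.

We have not run these classifiers on *Chimera* waveforms or on O3b data, so Table 3 compares theorems with measurements through an estimated distance scale. The model has one Gaussian mode with a constant linewidth and a constant whitened driving strength. The accuracy guarantees for new realizations also assume Gaussian noise and known tracks, linewidth and bounce time. Three-dimensional signals are weaker than axisymmetric ones [2], and an unknown progenitor adds further confusion. The next steps are to measure the linewidth in simulations and to test (4)–(5) by injection.

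## Appendix A: Error of the template classifier

We use two standard facts [14]. First, if $d$ is circular Gaussian with covariance $K$, and $n$ is fixed, then for $s>0$

$$E\,e^{-s\|d\|^2-2s\operatorname{Re}\langle d,n\rangle}=\frac{\exp\!\big(s^2\langle n,K(I+sK)^{-1}n\rangle\big)}{\det(I+sK)}.\tag{A1}$$

Second, $\log\det(I+sK_k)=\int_0^N\Pi\,dt$, where $\Pi'=s\kappa-2\Pi-\Pi^2$ and $\Pi(0)=s(r-1)$.

Lowering $\Pi(0)$ to zero lowers the solution. With that initial value, put $R=\sqrt{1+s\kappa}$. The solution is $\Pi=\psi'/\psi$ with $\psi=e^{-t}(\cosh Rt+R^{-1}\sinh Rt)$. Therefore

$$\det(I+sK_k)\ge\tfrac12\exp\!\big[N(\sqrt{1+s\kappa}-1)\big].\tag{A2}$$

**Proof of Theorem 1.** Let $w$ be the true shifted template and $w'$ a shifted template of another class. They are independent, with covariances $K$ and $K'$. Put $d=w-w'$. The score of $w'$ in (3) is at most that of $w$ exactly when

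$$\|d\|^2+2\operatorname{Re}\langle d,n\rangle+2(A-1)\operatorname{Re}\langle d,w\rangle\le0.$$

Since $A\ge1$, this requires one of the events

$$\mathcal E_1=\{\|d\|^2+2\operatorname{Re}\langle d,n\rangle\le0\},\qquad \mathcal E_2=\{\operatorname{Re}\langle d,w\rangle\le0\}.$$

For $\mathcal E_2$, apply Markov's inequality and average over $w'$. By (2) and (A2),

$$P(\mathcal E_2)\le E\,e^{-2\operatorname{Re}\langle d,w\rangle/\kappa}=E\,e^{\langle w,K'w\rangle/\kappa^2-2\|w\|^2/\kappa}\le E\,e^{-\|w\|^2/\kappa}\le2e^{-(\sqrt2-1)N}.$$

For $\mathcal E_1$, concavity of $\log\det$ and (A2) give

$$\det\big(I+s(K+K')\big)\ge\sqrt{\det(I+2sK)\det(I+2sK')}\ge\tfrac12e^{N(\sqrt{1+2s\kappa}-1)}.\tag{A3}$$

In case (a), $P(\mathcal E_1\mid d)=\bar\Phi(\|d\|/\sqrt2)\le e^{-\|d\|^2/4}$. Average over $d$ and use (A3) with $s=1/4$.

In case (b), condition on $n$. Then (A1), with covariance $K+K'$, bounds $P(\mathcal E_1)$. Its numerator is at most $e^{s^2g\kappa N}$. Use (A3) with $s=y/\kappa$.

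Both cases give $P(\mathcal E_1)\le2e^{-N\Psi}$. Summing over the $(M-1)G$ templates of the wrong classes proves (6). ∎

## Appendix B: Normal and Student bounds

Let $\mathbb P_j$ and $\mathbb P_k$ be the laws of the data under the two classes, and let $L=\log(d\mathbb P_k/d\mathbb P_j)$. Complex conjugation leaves the laws of $a$ and $n$ unchanged. Hence the map $x\mapsto e^{i(\phi_j+\phi_k)}\bar x$ exchanges $\mathbb P_j$ and $\mathbb P_k$. In particular, $P_{jk}=P_{kj}$.

By the Feldman–Hájek theorem [21], two equivalent centred circular Gaussian laws can be diagonalized together. There are independent complex coordinates with variances $1$ under $\mathbb P_k$ and $\lambda_i$ under $\mathbb P_j$, where $\sum_i(\lambda_i-1)^2<\infty$. Put

$$q_i=(\lambda_i-1)^2/\lambda_i,\qquad J_*=\sum_iq_i.$$

**Lemma.** *We have $J_*=2E_kL$ and $P_{jk}\ge\bar\Phi(\frac12\sqrt{J_*})$. If $0<J\le J_*$ and $q_i\le J/\nu$ for all $i$, then $P_{jk}\le\bar F_\nu(\frac12\sqrt J)$.*

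**Proof.** For $0\le s\le1$, Gaussian integration gives

$$\mathcal M(s)=E_ke^{-sL}=\prod_i\frac{\lambda_i^{1-s}}{(1-s)\lambda_i+s}.$$

The exchange symmetry gives $\mathcal M(s)=\mathcal M(1-s)$. Therefore

$$\mathcal M(s)=\sqrt{\mathcal M(s)\mathcal M(1-s)}=\prod_i[1+s(1-s)q_i]^{-1/2}=E\,e^{-s(1-s)V/2}.$$

Here $V=\sum_iq_i\zeta_i^2$, and the $\zeta_i$ are independent real standard normal variables.

A Laplace transform on an interval determines the law. So $L$ is distributed as $V/2+\sqrt V\,\zeta_0$, where $\zeta_0$ is a further independent standard normal variable. It follows that $2E_kL=EV=J_*$ and

$$P_{jk}=E\,\bar\Phi\!\left(\tfrac12\sqrt V\right).\tag{B1}$$

The function $v\mapsto\bar\Phi(\sqrt v/2)$ is convex, so Jensen's inequality gives the lower bound.

For the upper bound, put $b=J/\nu$. Concavity of the logarithm gives, for $y\ge0$,

$$\sum_i\log(1+q_iy)\ge\sum_i\frac{q_i}{b}\log(1+by)\ge\nu\log(1+by).$$

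Thus $E\,e^{-yV/2}\le E\,e^{-yb\chi^2_\nu/2}$. Craig's formula [17] reads

$$\bar\Phi\!\left(\tfrac12\sqrt v\right)=\frac1\pi\int_0^{\pi/2}e^{-v/(8\sin^2\alpha)}\,d\alpha.$$

Inserting it in (B1) gives $P_{jk}\le E\,\bar\Phi\big(\frac12\sqrt{J\chi_\nu^2/\nu}\big)=\bar F_\nu(\frac12\sqrt J)$. ∎

## Appendix C: Error of the filter bank

By the Lemma, (10) follows once we show that $J_-\le J_*\le\eta H$ and that $q_i\le q$. Integrals run over $[0,N]$.

**1. Moment equations.** Under class $k$, the innovation $(x-m_k)\,dt$ is a standard complex Brownian increment. By (5), $L=\ell_k-\ell_j$ equals $\int|m_k-m_j|^2$ plus a term of mean zero.

Put $u=e^{-i\phi_k}m_k$ and $v=e^{-i\phi_k}(m_k-m_j)$. Equation (4) gives

$$du=-u\,dt+(r-1)\,d\tilde B,\qquad v'=-(r+i\Delta)v+i\Delta u,$$

where $\tilde B$ is a standard complex Brownian motion.

Define $p=E|u|^2$, $X=E[v\bar u]$ and $Y=E|v|^2$. Set $p_\infty=(r-1)^2/2$ and $\Lambda=r+1$. Then

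$$p=p_\infty(1-e^{-2t}),\qquad X'=-(\Lambda+i\Delta)X+i\Delta p,\qquad Y'=-2rY+2\Delta\operatorname{Im}X,\tag{C1}$$

with $X(0)=Y(0)=0$. Integrating the last equation gives

$$J_*=2\int Y=\frac{2S-Y(N)}{r},\qquad S=\int\Delta\operatorname{Im}X.\tag{C2}$$

Note that $\eta=2p_\infty/(r\Lambda)$.

**2. Upper bound on $J_*$.** By (C1),

$$|X(t)|\le p_\infty\int_0^te^{-\Lambda(t-t')}|\Delta(t')|\,dt'.$$

Young's inequality gives $\|X\|_2\le p_\infty\sqrt H/\Lambda$. Hence $S\le p_\infty H/\Lambda$ and $J_*\le\eta H$.

The same estimate gives $|X|\le p_\infty\delta/\Lambda$. The equation for $Y$ then yields

$$Y(N)\le\frac{p_\infty\delta^2}{r\Lambda}=\frac{\eta\delta^2}{2}.\tag{C3}$$

**3. Lower bound on $J_*$.** From (C1), $(|X|^2)'+2\Lambda|X|^2=2p\,\Delta\operatorname{Im}X$. Divide by $2p$ and integrate by parts. The boundary term at zero vanishes because $X=O(t^2)$. Since $p'\ge0$ and $p\le p_\infty$,

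$$S=\frac{|X(N)|^2}{2p(N)}+\int|X|^2\left(\frac\Lambda p+\frac{p'}{2p^2}\right)\ge\frac1{p_\infty}\left(\tfrac12|X(N)|^2+\Lambda\int|X|^2\right).\tag{C4}$$

Next, multiply the equation for $X$ by $\Delta$ and integrate by parts:

$$i\int p\Delta^2=\Delta(N)X(N)+\int(\Lambda\Delta-\Delta'+i\Delta^2)X.$$

The Cauchy–Schwarz inequality and (C4) give

$$\left(\int p\Delta^2\right)^2\le p_\infty S\left[2\Delta(N)^2+\frac1\Lambda\int\big((\Lambda\Delta-\Delta')^2+\Delta^4\big)\right].$$

The bracket equals $\Lambda H+\Delta(0)^2+\Delta(N)^2+H_1/\Lambda$. Also, $\int p\Delta^2\ge p_\infty(H-\delta^2/2)_+$. Therefore

$$S\ge\frac{p_\infty(H-\delta^2/2)_+^2}{\Lambda H+2\delta^2+H_1/\Lambda}.$$

Inserting this and (C3) in (C2) gives $J_*\ge J_-$.

**4. Bound on $q_i$.** Let $F$ have a square-integrable derivative, and put $h=e^{-i\phi_k}F$. The Cameron–Martin norm of $F$ for the signal $z_k$ is given by

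$$\|F\|_k^2=\frac{|h(0)|^2}{r-1}+\frac1\kappa\int|h'+h|^2=\frac1\kappa\left[r|h(0)|^2+|h(N)|^2+\int\big(|h'|^2+|h|^2\big)\right].$$

The norm $\|F\|_j^2$ is the last expression with $|h'|$ replaced by $|h'+i\Delta h|$.

The map $(h',h)\mapsto(h'+i\Delta h,h)$ has determinant 1 and squared Frobenius norm $2+\Delta^2$. Its squared operator norm is therefore at most $c$, and $\|F\|_j^2\le c\|F\|_k^2$. Since $\langle\xi,K_k\xi\rangle=\sup_F|\langle\xi,F\rangle|^2/\|F\|_k^2$, we obtain $K_j\ge K_k/c$.

Let $C_k=I+K_k$ be the covariance of the data. By (2), $K_k\le(1-r^{-2})C_k$. Hence

$$C_j\ge C_k-(1-c^{-1})K_k\ge\theta\,C_k.$$

The same holds with $j$ and $k$ exchanged. So $\theta\le\lambda_i\le1/\theta$, which gives $q_i\le q$ and proves (10).

**5. Several classes.** The upper bound in (11) is the union bound. For the lower bound, any classifier defines a test between $j$ and $k$: decide $k$ exactly when the classifier outputs $k$. The likelihood-ratio test minimizes the sum of the two errors. The classifier's errors on classes $j$ and $k$ therefore sum to at least $2P_{jk}$. Summing over the disjoint pairs completes the proof of Theorem 2. ∎

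## Appendix D: Unknown amplitude and the noiseless limit

**Proof of Theorem 3(a).** The operators $K_j$ and $K_k$ are unitarily equivalent. Hence $\ell_k-\ell_j=\langle x,Wx\rangle$, where

$$W=C_j^{-1}-C_k^{-1}=K_kC_k^{-1}-K_jC_j^{-1}$$

is trace class with trace zero.

At the design amplitude, this statistic is $L=\sum_i\mu_iE_i$. Here the $E_i$ are independent unit exponential variables, and the $\mu_i$ are the eigenvalues of $C_k^{1/2}WC_k^{1/2}$.

At amplitude $A\ge1$, the rescaled data $x/A$ have covariance $\tilde C=A^{-2}I+K_k\le C_k$. The statistic divided by $A^2$ is then $\tilde L=\sum_i\tilde\mu_iE_i$, where the $\tilde\mu_i$ are the eigenvalues of $\tilde C^{1/2}W\tilde C^{1/2}$.

Apply the min–max principle to the positive and negative eigenvalues separately. It gives $\tilde\mu_i=b_i\mu_i$ with $0\le b_i\le1$. Because $\operatorname{tr}W=0$, both statistics have mean $\operatorname{tr}(WK_k)$. Thus

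$$\tilde L=EL+\sum_ib_i\mu_i(E_i-1).$$

The expectation of a convex function of $\tilde L$ is convex in each $b_i$. By Jensen's inequality it is smallest at $b_i=0$, so it is nondecreasing on $[0,1]$. It follows that $E(\tau-\tilde L)_+\le E(\tau-L)_+$ for every $\tau$. Infinite sums are covered by convergence in mean square.

A sum of independent variables with log-concave laws has a log-concave law. The distribution function $F_L$ of $L$ is therefore log-concave. Since $0<F_L(0)<1$, there is a $\beta>0$ such that $F_L(l)\le F_L(0)e^{\beta l}$ for all $l$. Taking $\tau=1/\beta$,

$$P(\tilde L\le0)\le\frac{E(\tau-L)_+}{\tau}=\frac1\tau\int_{-\infty}^\tau F_L(l)\,dl\le e\,F_L(0)=e\,P_{jk}.\qquad∎$$

**Proof of Theorem 3(b).** An observer who is given the signal $z$ itself can simulate any detector. It therefore suffices to bound that observer's error.

Under class $k$,

$$dz=(i\phi_k'-1)z\,dt+\sqrt\kappa\,d\tilde B,$$

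and the initial law is the same for all classes. The drifts for classes $k$ and $j$ differ by $i\Delta z$. By Girsanov's theorem the two laws are equivalent, and

$$J_*=2E_kL=\frac2\kappa\int\Delta^2\,E|z|^2\,dt\le H,$$

because $E|z|^2\le\kappa/2$.

The exchange symmetry still holds, so the Lemma applies. It bounds the optimal pairwise error below by $\bar\Phi(\frac12\sqrt H)$. Step 5 of Appendix C extends this bound to any classifier. ∎
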